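\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}

\begin{document}

\title{On the Stability Region of Slotted ALOHA with Energy Harvesting: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeon and Ephremides determined the stability region of two slotted ALOHA nodes that store harvested energy in unlimited batteries and share a receiver with multipacket reception. This paper gives a short and complete proof of their theorem. For achievability, each node transmits with a probability below its harvesting rate, so that the batteries eventually play no role. For the converse, one node is given a packet in every slot, and the transmissions of the other are counted from its last idle slot. The boundary then follows from a change of scale and one quadratic identity. The proof needs no steady-state analysis of a data queue that is coupled to a battery, no tail estimate, and no constrained optimization. It applies to every initial state.
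\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, slotted ALOHA, stability region, interacting queues, multipacket reception
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{ wireless} node that draws its energy from the environment can run indefinitely, but it can send a packet only when it has stored enough energy to do so. When such nodes share a channel through the ALOHA protocol \cite{abramson}, the basic long-run question is which arrival rates they can carry without an ever-growing backlog. Jeon and Ephremides \cite{je} answered this question for two nodes and a receiver with multipacket reception (MPR). Our purpose is to give a simpler proof of their answer.

We first recall what is known when energy is unlimited. The difficulty is that a node interferes only while it has packets, so the queues interact. The two-node region of the collision channel was found in \cite{tm}. In \cite{re}, it was derived by letting one node send dummy packets and observing that this makes no difference as long as its queue is non-empty. For more nodes, conditions involving the joint queue statistics were given in \cite{szp}, and drift conditions in \cite{km}. The two-node result was extended to MPR channels in \cite{nmt}.

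Batteries break the pathwise comparison behind \cite{re}, because dummy packets use up energy. The proof in \cite{je} therefore has three stages. An inner bound is derived for every vector of transmission probabilities, by separating cases according to which queues are unstable and examining the tail and steady state of the remaining queue. That analysis is then applied to a dummy-packet system to get an outer bound. Finally, the outer bound is maximized by constrained optimization and matched to the inner bound. Later papers use inner and outer bounds for a relay network \cite{pkjet}, a modified dominance argument for radio-frequency harvesting \cite{iee}, and drift criteria for an infinite population \cite{fkt}. We know of no other proof of the theorem of \cite{je}.

In this work, each stage is replaced by a shorter one. First, the theorem needs an inner bound only for transmission probabilities below the harvesting rates. The batteries then empty only finitely often, and a one-line drift bound suffices. Second, the outer bound needs only a lower bound on how often the unsaturated node transmits. One count gives this bound, whether that node is limited by packets, by energy, or by its transmission probability, and we never have to decide whether its queue is stable. Third, a change of scale removes the MPR parameters, after which one identity locates the boundary. We also prove a step that is taken for granted in \cite{je}, namely that the frequency of simultaneous transmissions factorizes when one node is saturated. This needs an argument, because the state of the other node depends on the history of the saturated node's battery.

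The theorem and the overall plan of matching two bounds belong to \cite{je}. The comparison with a saturated node is the idea of \cite{re}. Looking back to the last idle slot is a standard device of queueing theory \cite{loynes}, and the factorization rests on the output theorem of Hsu and Burke \cite{hb}. It is classical that the boundary for the collision channel comes from transmission probabilities that sum to one \cite{mm,xww}.

Section \ref{sec:model} describes the model and the notion of stability. Section \ref{sec:main} states the theorem, Section \ref{sec:analysis} proves it, and Section \ref{sec:conclusion} concludes. The Appendix verifies the output theorem in the form that we use.

\section{System Model}\label{sec:model}

\subsection{General Description of the Model}

The model is that of \cite{je}. Throughout, $i$ and $j$ denote the two different nodes in $\{1,2\}$. At the start of slot $n\ge0$, node $i$ holds $Q_i(n)$ packets and $B_i(n)$ units of energy. Both buffers are unlimited, and the initial state is fixed but arbitrary. The packet arrivals $A_i(n)$, the harvested energy $H_i(n)$, and the coin tosses $C_i(n)$ are mutually independent Bernoulli variables with means $\lambda_i$, $\delta_i$, and $p_i$, respectively. We take $\delta_1,\delta_2>0$.\footnote{If $\delta_j=0$, the region degenerates to the segment $\lambda_j=0$, $0\le\lambda_i\le\delta_iq_i$, in agreement with the formulas of Section \ref{sec:main}. Lemma \ref{lem:nec} holds as written, and the proof of Lemma \ref{lem:suff} applies to node $i$ alone with $p_j=0$.}

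Node $i$ is \emph{idle} in slot $n$ if $Q_i(n)=0$ or $B_i(n)=0$. Its transmission indicator $T_i(n)$ is $0$ if it is idle and $C_i(n)$ otherwise. Writing $\mu_i(n)\le T_i(n)$ for the indicator of a successful transmission, we have
\begin{equation}
Q_i(n+1)=Q_i(n)-\mu_i(n)+A_i(n),\qquad B_i(n+1)=B_i(n)-T_i(n)+H_i(n).
\end{equation}
For any sequence $X$, we write $X[n]=X(0)+\dots+X(n-1)$.

\subsection{Multipacket Reception Channel}

A transmission of node $i$ succeeds with probability $q_i$ if node $j$ is silent and with probability $q_i-\Delta_i$ otherwise, where $0<\Delta_i\le q_i\le1$. In the notation of \cite{je}, these probabilities are $q_{i|\{i\}}$ and $q_{i|\{1,2\}}$. Formally, $\mu_i(n)$ is a function of $T_1(n)$, $T_2(n)$, and a channel state $W(n)$. The channel states are independent and identically distributed (i.i.d.) and independent of all other inputs, and
\begin{equation}\label{eq:channel}
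E[\mu_i(n)\mid \text{past},\,T_1(n),T_2(n)]=T_i(n)\bigl(q_i-\Delta_iT_j(n)\bigr).
\end{equation}
The two outcomes in one slot may be dependent. The collision channel is the case $q_i=\Delta_i=1$.

\subsection{Stability Criteria}

As in \cite{szp,je}, a queue is \emph{stable} if its length has a proper limiting distribution. The stability region $\mathfrak S(\bd)$ consists of the vectors $\bl=(\lambda_1,\lambda_2)$ for which some $\bp\in[0,1]^2$ makes both queues stable. A queue that tends to infinity with positive probability is not stable, nor even bounded in probability.

Apart from the strong law of large numbers and the Markov property, we use three classical facts.
\begin{itemize}
\item \emph{Foster's criterion} \cite[Chs.~11 and 13]{mt}. Suppose that a countable Markov chain has a state that is reachable from every state and has a self-loop. Suppose also that some function $V\ge0$ has an expected increment that is finite everywhere and at most $-1$ outside a finite set. Then the law of the chain converges in total variation to a probability distribution that does not depend on the initial state.
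\item \emph{Martingale strong law} \cite[Ch.~2]{hh}. A martingale with bounded increments is $o(n)$ almost surely.
\item \emph{Output theorem} \cite{hb}. Let $H$ and $C$ be independent i.i.d.\ Bernoulli sequences with means $\delta<p$. Let $T(n)=C(n)1\{B(n)>0\}$ and $B(n+1)=B(n)-T(n)+H(n)$. There is a distribution $\nu$ with $\nu(0)>0$ such that, if $B(0)$ has law $\nu$ and is independent of $H$ and $C$, then $T$ is an i.i.d.\ Bernoulli sequence with mean $\delta$.
\end{itemize}

\section{Main Result}\label{sec:main}

Following \cite{je}, define
\begin{align*}
P_A&=(0,\ \delta_2q_2), &
P_{B_1}&=\left(\frac{q_2(q_1-\Delta_1\delta_2)^2}{\Delta_2q_1},\ \frac{\Delta_1\delta_2^2q_2}{q_1}\right),\\
P_C&=(\delta_1q_1,\ 0), &
P_{B_2}&=\left(\frac{\Delta_2\delta_1^2q_1}{q_2},\ \frac{q_1(q_2-\Delta_2\delta_1)^2}{\Delta_1q_2}\right),\\
\Psi&=\frac{\Delta_1\delta_2}{q_1}+\frac{\Delta_2\delta_1}{q_2}, &
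P_{B_3}&=\bigl(\delta_1(q_1-\Delta_1\delta_2),\ \delta_2(q_2-\Delta_2\delta_1)\bigr).
\end{align*}
Let $\mathcal F$ be the following curve from $P_A$ to $P_C$. For $\Psi\ge1$, it runs straight from $P_A$ to $P_{B_1}$, follows
\begin{equation}\label{eq:arc}
\sqrt{\Delta_2\lambda_1}+\sqrt{\Delta_1\lambda_2}=\sqrt{q_1q_2}
\end{equation}
to $P_{B_2}$, and runs straight to $P_C$. For $\Psi<1$, it runs straight from $P_A$ to $P_{B_3}$ and straight from there to $P_C$. Let $\mathcal R$ be the closed region enclosed by $\mathcal F$ and the axes.

\begin{theorem}[Jeon and Ephremides \cite{je}]\label{thm:main}
The boundary of $\mathfrak S(\bd)$ relative to the non-negative quadrant is $\mathcal F$. More precisely, the following hold for every initial state.
\begin{enumerate}
\item[(a)] If $\bl\in\mathcal R\setminus\mathcal F$, then for some $\bp$ the pair $(Q_1(n),Q_2(n))$ has a proper limiting distribution.
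\item[(b)] If $\bl\notin\mathcal R$, then for every $\bp$ one of the queues tends to infinity with positive probability.
\end{enumerate}
\end{theorem}

The proof occupies the next section. Parts (a) and (b) give the same boundary if stability is taken to mean boundedness in probability. As in the statement in \cite{je}, nothing is asserted about the stability of the points of $\mathcal F$ themselves. The proof also shows where $\Psi$ comes from.

\begin{corollary}
The change of scale $\lambda_i\mapsto\Delta_j\lambda_i/(q_1q_2)$ maps $\mathcal R$ onto the corresponding region for the collision channel with harvesting rates $d_i=\Delta_j\delta_i/q_j$, and $\Psi=d_1+d_2$.
\end{corollary}

This can be read off from \eqref{eq:scale} below.

\section{Stability Analysis}\label{sec:analysis}

If the nodes transmit independently with frequencies $\bx=(x_1,x_2)$, node $i$ has throughput
\[
g_i(\bx)=x_i(q_i-\Delta_ix_j).
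\]
Let
\[
\Lambda=\bigl\{\bl\ge0:\ \lambda_1\le g_1(\bx)\text{ and }\lambda_2\le g_2(\bx)\text{ for some }\bx\in[0,\delta_1]\times[0,\delta_2]\bigr\}.
\]
Section \ref{sec:suff} shows that the strict form of these inequalities is sufficient for stability. Section \ref{sec:nec} shows that $\bl\in\Lambda$ is necessary. Section \ref{sec:proof} shows that $\Lambda=\mathcal R$.

\subsection{Sufficient Condition}\label{sec:suff}

\begin{lemma}\label{lem:suff}
If $0<p_i<\delta_i$ and $\lambda_i<g_i(\bp)$ for $i=1,2$, then $(Q_1(n),Q_2(n))$ has a proper limiting distribution.
\end{lemma}

\begin{IEEEproof}
First ignore the batteries, so that $T_i(n)=C_i(n)1\{Q_i(n)>0\}$. The queue lengths then form a Markov chain in which a non-empty queue $i$ is served with probability at least $g_i(\bp)$. The expected increment of $Q_1^2+Q_2^2$ is therefore at most
\[
2-2\sum_{i}\bigl(g_i(\bp)-\lambda_i\bigr)Q_i .
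\]
Since $\lambda_i<1$, the state $(0,0)$ is reachable from every state and has a self-loop. By Foster's criterion, the law of this chain converges to some $\pi$ from every initial state.

Now restore the batteries. We have $B_i(n)\ge H_i[n]-C_i[n]\to\infty$ almost surely. Hence the event $E_m$ that neither battery is empty in any slot $n\ge m$ has probability tending to $1$. On $E_m$, the queues agree from slot $m$ onward with the battery-free chain started at $(Q_1(m),Q_2(m))$ and driven by the same inputs. The total variation distance between the law of $(Q_1(n),Q_2(n))$ and $\pi$ thus has upper limit at most $1-\Pr[E_m]$. Let $m\to\infty$.
\end{IEEEproof}

\subsection{Necessary Condition}\label{sec:nec}

Fix any $\bp$ and put $s_i=\min(p_i,\delta_i)$. All estimates involving $o(\cdot)$ hold almost surely. The first lemma is a count that is valid for any arrival rates.

\begin{lemma}\label{lem:count}
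Let $k\in\{1,2\}$ and $0\le x\le s_k$. Suppose that $T_k[m]\ge xm-o(m)$ as $m$ runs through the slots with $Q_k(m)=0$, a condition that is void if there are finitely many such slots. Then $T_k[n]\ge xn-o(n)$ as $n\to\infty$.
\end{lemma}

\begin{IEEEproof}
If $B_k(m)=0$, all harvested energy has been spent, so $T_k[m]\ge H_k[m]\ge xm-o(m)$. The assumed bound therefore holds along all idle slots. Given $n$, let $m$ be the last idle slot before $n$, or $0$ if there is none. Strictly between $m$ and $n$ the node follows its coin, so
\[
T_k[n]\ \ge\ T_k[m]+C_k[n]-C_k[m]-1\ \ge\ xm+p_k(n-m)-o(n)\ \ge\ xn-o(n).
\]
Here we used that an $o(m)$ error is $o(n)$ uniformly over $m\le n$.
\end{IEEEproof}

To \emph{flood} node $i$ is to replace every $A_i(n)$ by $1$, keeping the initial state and all other inputs. The flooded system is the same model with $\lambda_i=1$, and in it $Q_i(n)>0$ for all $n\ge1$.

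\begin{lemma}\label{lem:factor}
If node $i$ is flooded, then
\begin{equation}\label{eq:factor}
T_i[n]=s_in+o(n),\qquad (T_iT_j)[n]=s_iT_j[n]+o(n).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Call a Bernoulli sequence $X$ with mean $s_i$ \emph{fresh} if each $X(n)$ is independent of the vector $(X(0),\dots,X(n-1),T_j(0),\dots,T_j(n))$. For such a sequence, $(X-s_i)[n]$ and $((X-s_i)T_j)[n]$ are martingales with bounded increments. Hence \eqref{eq:factor} holds with $X$ in place of $T_i$.

If $p_i\le\delta_i$, then $C_i$ is fresh. Lemma \ref{lem:count} with $x=p_i$ gives $T_i[n]\ge C_i[n]-o(n)$. Since $T_i\le C_i$, the two sequences differ in only $o(n)$ of the first $n$ slots, and \eqref{eq:factor} follows.

If $p_i>\delta_i$, then battery $i$ is almost surely empty in some slot $n\ge1$, since otherwise $B_i(n)=H_i[n]-C_i[n]+O(1)\to-\infty$. By restarting at the first such slot, it suffices to prove \eqref{eq:factor} for initial states with $B_i(0)=0$ and $Q_i(0)>0$. Since $\nu(0)>0$, it suffices in turn to prove it when $B_i(0)$ is drawn independently from the law $\nu$ of the output theorem. Then $T_i$ is i.i.d.\ Bernoulli with mean $\delta_i=s_i$. It is a function of $(B_i(0),H_i,C_i)$, and so it is independent of $(A_j,H_j,C_j,W)$. The variable $T_j(n)$ is a function of these four sequences and of $T_i(0),\dots,T_i(n-1)$. Thus $T_i$ itself is fresh.
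\end{IEEEproof}

\begin{lemma}\label{lem:nec}
If $\Pr[Q_i(n)\to\infty]=0$ for $i=1,2$, then $\bl\in\Lambda$.
\end{lemma}

\begin{IEEEproof}
Put $c_j=q_j-\Delta_js_i$ and $x_j=\min(s_j,\lambda_j/c_j)$, where $0/0=0$ and $\lambda/0=\infty$ for $\lambda>0$. We will show that
\begin{equation}\label{eq:key}
\lambda_i\le s_i(q_i-\Delta_ix_j)\qquad\text{for }(i,j)=(1,2)\text{ and }(2,1).
\end{equation}
This proves the lemma. Indeed, if $x_j<s_j$ for some $j$, then $\lambda_j=x_j(q_j-\Delta_js_i)$, and the vector with $i$th entry $s_i$ and $j$th entry $x_j$ shows that $\bl\in\Lambda$. Otherwise $(s_1,s_2)$ does.

To prove \eqref{eq:key}, flood node $i$. By \eqref{eq:channel} and the martingale strong law, $\mu_k[n]=q_kT_k[n]-\Delta_k(T_iT_j)[n]+o(n)$ for both nodes $k$. Lemma \ref{lem:factor} turns this into
\[
\mu_j[n]=c_jT_j[n]+o(n),\qquad \mu_i[n]=s_i\bigl(q_in-\Delta_iT_j[n]\bigr)+o(n).
\]
When $Q_j(m)=0$ we have $\mu_j[m]\ge A_j[m]$, and hence $c_jT_j[m]\ge\lambda_jm-o(m)$. So Lemma \ref{lem:count} applies to node $j$ with $x=x_j$. (If $c_j=0$, then either $x_j=0$ or there are only finitely many such $m$.) It gives $T_j[n]\ge x_jn-o(n)$. The number $D(n)=\mu_i[n]$ of departures from the flooded node therefore satisfies
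\begin{equation}\label{eq:flooded}
D(n)\le s_i(q_i-\Delta_ix_j)\,n+o(n).
\end{equation}

Suppose that \eqref{eq:key} fails. Then $\lambda_i>0$, and by \eqref{eq:flooded} the original arrivals satisfy $A_i[n]-D(n)\to\infty$ almost surely. For some fixed $m\ge1$, the event
\[
G=\{A_i[n]>D(n)\text{ for all }n\ge m\}
\]
thus has positive probability. Since $D$ does not depend on $A_i$, changing $A_i(0),\dots,A_i(m-1)$ to ones preserves $G$. By independence, the event that $G$ occurs and these $m$ variables all equal one has probability at least $\lambda_i^m\Pr[G]>0$.

On that event the original and flooded systems coincide up to slot $m$. They continue to make the same transmissions as long as the original queue $i$ is non-empty. By induction on $n\ge m$, that queue satisfies $Q_i(n)\ge A_i[n]-D(n)>0$ forever. Hence $Q_i(n)\to\infty$ with positive probability, contrary to the hypothesis.
\end{IEEEproof}

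\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Change scale by
\begin{equation}\label{eq:scale}
v_i=\frac{\Delta_j\lambda_i}{q_1q_2},\qquad y_i=\frac{\Delta_jx_i}{q_j},\qquad d_i=\frac{\Delta_j\delta_i}{q_j}\in(0,1].
\end{equation}
Then $\Psi=d_1+d_2$, and the inequalities defining $\Lambda$ become $v_i\le f_i(\by):=y_i(1-y_j)$, with $\by$ in the box $[0,d_1]\times[0,d_2]$. For both $i$,
\begin{equation}\label{eq:slide}
f_i(y_1+t,\,y_2+t)=f_i(\by)+t\,(1-y_1-y_2-t).
\end{equation}
So neither $f_1$ nor $f_2$ decreases when $\by$ slides parallel to the diagonal toward the line $y_1+y_2=1$. Slide $\by$ until it reaches this line or would leave the box. A point above the line always reaches it, because $|y_1-y_2|\le1$. The slide therefore ends on the polygonal path
\[
\Gamma:\quad
\begin{cases}
(0,d_2)\to(1-d_2,\,d_2)\to(d_1,\,1-d_1)\to(d_1,0),&\Psi\ge1,\\
(0,d_2)\to(d_1,d_2)\to(d_1,0),&\Psi<1,
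\end{cases}
\]
which lies in the box. Consequently, the rescaled $\Lambda$ consists of the non-negative vectors that are componentwise at most some point of $f(\Gamma)$.

On the horizontal and vertical pieces of $\Gamma$, the map $f$ is affine, so their images are segments. On the slanted piece $f(\by)=(y_1^2,y_2^2)$, so its image lies on $\sqrt{v_1}+\sqrt{v_2}=1$, which is \eqref{eq:arc}. The vertices of $\Gamma$ have the images
\[
(0,d_2),\quad \bigl((1-d_2)^2,\,d_2^2\bigr),\quad \bigl(d_1^2,\,(1-d_1)^2\bigr),\quad \bigl(d_1(1-d_2),\,d_2(1-d_1)\bigr),\quad (d_1,0).
\]
In the original scale these are $P_A$, $P_{B_1}$, $P_{B_2}$, $P_{B_3}$, and $P_C$. Thus $f(\Gamma)$ is the rescaled $\mathcal F$. Along each piece of positive length, $f_1$ strictly increases and $f_2$ strictly decreases. So $\mathcal F$ is the graph of a continuous, strictly decreasing function, and $\Lambda=\mathcal R$.

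Part (b) is now Lemma \ref{lem:nec}. For part (a), any $\bl\in\mathcal R\setminus\mathcal F$ is strictly smaller in both coordinates than some point $(g_1(\bx),g_2(\bx))$ of $\mathcal F$, where necessarily $0<x_i\le\delta_i$. Lemma \ref{lem:suff} applies with $\bp=\theta\bx$ for $\theta<1$ close enough to $1$. Hence $\mathcal R\setminus\mathcal F\subseteq\mathfrak S(\bd)\subseteq\mathcal R$, and the boundary is $\mathcal F$. \hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:conclusion}

We have derived the two-node stability region of \cite{je} from a drift bound, a count of transmissions, and the identity \eqref{eq:slide}. The proof shows that, as far as the region is concerned, harvesting acts exactly as the constraint $p_i\le\delta_i$ on a system with unlimited energy. The converse relies on the fact that a saturated, energy-limited node transmits as an i.i.d.\ sequence. This fact uses Bernoulli harvesting and an unlimited battery, and we make no claim about the finite batteries that are treated separately in \cite{je}.

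\appendices
\section{On the Output of a Saturated Battery}

For completeness, we verify the output theorem of \cite{hb}. Put $r=\delta(1-p)/(p(1-\delta))\in[0,1)$ and, with $0^0=1$, define
\[
\nu(0)=1-\frac{\delta}{p}=(1-\delta)(1-r),\qquad \nu(b+1)=\frac{\delta}{p}(1-r)r^b\quad(b\ge0).
\]
Suppose that $B=B(n)$ has law $\nu$, and let $T=T(n)$ and $L=B-T$. For $b\ge0$,
\[
\Pr[L=b,\,T=1]=p\,\nu(b+1)=\delta(1-r)r^b .
\]
The probability $\Pr[L=b,\,T=0]$ is $\nu(0)$ for $b=0$ and $(1-p)\nu(b)$ for $b\ge1$, and in both cases it equals $(1-\delta)(1-r)r^b$. So $T$ is Bernoulli with mean $\delta$ and is independent of $L$. It follows that $B(n+1)=L+H(n)$ is independent of $T$ and has the same law as $L+T=B$. By induction, $B(n)$ has law $\nu$ and is independent of $(T(0),\dots,T(n-1))$ for every $n$. Hence the $T(n)$ are i.i.d.\ with mean $\delta$.

\end{document}
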